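\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\di}{\mathrm{d}}
\DeclareMathOperator{\divv}{div}

\begin{document}

\title{A short proof of a quantitative averaging lemma\\ for spatially dependent vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a one-page proof of the averaging lemma of Alphonse, Guelmame and Vovelle, with a larger exponent and for vector fields that are only Lipschitz. The field is frozen on balls of a single radius, after which the Plancherel identity and the Cauchy--Schwarz inequality suffice.
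\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context}

This note gives a short proof of the averaging lemma established in \cite{AGV} for transport operators $a(x,v)\cdot\nabla_x$, see Theorem~\ref{th:main} below. A lemma of this type says that integration in $v$ turns control of the single derivative $a\cdot\nabla_xf$ into regularity in all directions, provided that $a$ varies enough with $v$. The following works bear directly on ours:
\begin{itemize}
\item the founding papers \cite{Agoshkov,GPS,GLPS,DLM}, in which $a$ does not depend on $x$, and the compactness theorems of \cite{Gerard91,LM}, in which it does;
\item the regularity results for smooth pseudodifferential operators of G\'erard \cite{Gerard90}, under a non-degeneracy condition of the type used here, and of G\'erard and Golse \cite{GG}, under a stronger transversality condition. A central step of \cite{Gerard90} is to commute the symbol with the FBI transform (our description of this paper follows \cite[Section~1]{EKM});
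\item the paper \cite{EKM} of Erceg, Karlsen and Mitrovi\'c, which covers rough fields and measure-valued sources. The equation is localized near a point, the field is frozen there, and the estimates are integrated over that point. This is combined with a Littlewood--Paley decomposition, the Marcinkiewicz multiplier theorem and a commutator estimate;
\item the paper \cite{AGV} of Alphonse, Guelmame and Vovelle, whose proof iterates a $TT^*$ operator $d$ times and inverts, with quantitative bounds, a composition of $d$ random flows.
\end{itemize}

Our argument is closest to \cite{Gerard90} and \cite{EKM}, and the idea of localizing, freezing and integrating over the base point belongs to those works. The simplification comes from tying the width of the cut-off to the \emph{translation} being estimated, instead of to a frequency. For a translation of size $r$ we use one cut-off, of width $\sqrt r$, and the only commutation needed is the Leibniz rule. There is no symbolic calculus, no dyadic decomposition, no multiplier theorem and no use of the flow.

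\subsection{Main results}

As in \cite{AGV}, the velocity ranges over a probability space $(\Omega,\PP)$. Let $d\geq1$ and let $a\colon\Omega\times\R^d\to\R^d$ be a measurable random field such that, almost surely,
\begin{equation}\label{lip}
|a(x)|\leq M,\qquad |a(x)-a(x')|\leq M|x-x'|\qquad(x,x'\in\R^d).
\end{equation}
The non-degeneracy hypothesis is that, for some $C>0$ and $\alpha\in(0,1]$,
\begin{equation}\label{nd}
\PP(|a(x)\cdot\sigma|<\eps)\leq C\eps^\alpha\qquad(x\in\R^d,\ |\sigma|=1,\ 0<\eps<1).
\end{equation}
We consider functions $f,g$ on $\Omega\times\R^d$ that satisfy, almost surely,
\begin{equation}\label{eq}
f-a\cdot\nabla_xf=g\quad\text{in }\mathcal D'(\R^d),
\end{equation}
where $a\cdot\nabla_xf$ means $\divv(af)-f\divv a$. We write $\varrho=\E[f]$ and $\tau_y\varrho=\varrho(\cdot-y)$.

\begin{theorem}[Averaging lemma]\label{th:main}
Assume \eqref{lip} and \eqref{nd}. There is a constant $\kappa=\kappa(M,C,d)$ such that, whenever $f,g\in L^2(\Omega\times\R^d)$ satisfy \eqref{eq},
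\begin{equation}\label{main}
\forall r\in(0,1],\quad\sup_{|y|\leq r}\|\tau_y\varrho-\varrho\|_{L^2(\R^d)}\leq\kappa\big(\|f\|_{L^2(\Omega\times\R^d)}+\|g\|_{L^2(\Omega\times\R^d)}\big)\,r^{\alpha/4}.
\end{equation}
\end{theorem}

Other Lebesgue exponents are reached by interpolation. Here $p'=p/(p-1)$.

\begin{corollary}\label{cor:Lp}
Assume \eqref{lip} and \eqref{nd}, and that $a$ is almost surely of class $C^2$. Let $1<p<\infty$ and let $f,g\in L^p(\Omega\times\R^d)$ satisfy \eqref{eq}. Then, with $\kappa=\kappa(M,C,d,p)$,
\begin{equation}\label{mainp}
\forall r\in(0,1],\quad\sup_{|y|\leq r}\|\tau_y\varrho-\varrho\|_{L^p(\R^d)}\leq\kappa\big(\|f\|_{L^p(\Omega\times\R^d)}+\|g\|_{L^p(\Omega\times\R^d)}\big)\,r^{\frac{\alpha}{2\max(p,p')}}.
\end{equation}
If moreover $\|\divv a\|_{L^\infty}\leq\lambda<p$ almost surely, then $\|f\|_{L^p(\Omega\times\R^d)}\leq\frac{p}{p-\lambda}\|g\|_{L^p(\Omega\times\R^d)}$.
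\end{corollary}

Three remarks place these statements with respect to earlier ones.

\begin{remark}
In \cite[Theorem~1.1]{AGV}, the field satisfies $\|a\|_{C^2_b}\leq M$, which implies \eqref{lip}. The conclusion is \eqref{main} for $r\leq r_0(d,\alpha)$, with $\alpha/4$ replaced by any
\[
\theta<\delta(2,\alpha,d)=\frac{\alpha}{4d(\alpha+2d)}.
\]
Since $\delta(2,\alpha,d)<\alpha/8$, Theorem~\ref{th:main} contains that result in full, with $r_0=1$. In the same way, Corollary~\ref{cor:Lp} contains \cite[Corollary~1.2]{AGV}.
\end{remark}

\begin{remark}
For $d\geq2$, the exponent $\alpha/4$ in Theorem~\ref{th:main} is the best possible, see Appendix~\ref{app:sharp}. The same example shows that no exponent above $\alpha/3$ is possible if $\kappa$ is also allowed to depend on a $C^2_b$ bound for $a$. Thus the gain $\alpha/2$ of the constant-coefficient case does not hold uniformly over the class of fields of \cite{AGV}. We do not determine the best exponent for that class.
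\end{remark}

\begin{remark}
The width $\sqrt r$ at frequency $1/r$ is the usual scale of the FBI transform and of the wave packets of C\'ordoba and Fefferman \cite{CF}. We have not compared our exponent with that of \cite{Gerard90}, and we claim no priority for the value $\alpha/4$ in the case of smooth fields.
\end{remark}

\paragraph{Notations}
We abbreviate $L^q(\R^d)$ to $L^q_x$ and $L^q(\Omega\times\R^d)$ to $L^q_{\omega,x}$. Functions may take complex values. The unitary Fourier transform in $x$, with kernel $(2\pi)^{-d/2}e^{-ix\cdot\xi}$, is written $\widehat u$. In Section~\ref{sec:proof}, $A\lesssim B$ means $A\leq cB$ with $c$ depending only on $M$, $C$ and $d$.

\section{Proof of the averaging lemma}\label{sec:proof}

The proof of Theorem~\ref{th:main} occupies Sections~\ref{sec:red}--\ref{sec:loc}. It is independent of Section~\ref{sec:Lp} and of the appendices.

\subsection{Other Lebesgue exponents}\label{sec:Lp}

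We first derive Corollary~\ref{cor:Lp} from the theorem, following the interpolation scheme of \cite[Section~2.1]{AGV}. Let $\Lambda=1+dM$ and let $R_\Lambda$ be the resolvent of Proposition~\ref{prop:res}. Since $|\divv a|\leq dM$, it has norm at most $1$ on every $L^q_{\omega,x}$. For $|y|\leq r$, set
\[
Tw=(\tau_y-1)\,\E[R_\Lambda w].
\]
The norm of $T\colon L^q_{\omega,x}\to L^q_x$ is at most $2$ for $q=1$ and $q=\infty$. For $q=2$ it is $\lesssim r^{\alpha/4}$, by Theorem~\ref{th:main}, because $u=R_\Lambda w$ solves $u-a\cdot\nabla_xu=w-(\Lambda-1)u$. By the Riesz--Thorin theorem, the norm for $q=p$ is at most a constant times $(r^{\alpha/4})^{2/\max(p,p')}$. Now \eqref{eq} and Proposition~\ref{prop:res} give $f=R_\Lambda(g+(\Lambda-1)f)$, and \eqref{mainp} follows. If $\|\divv a\|_{L^\infty}\leq\lambda<p$, the proposition also gives $f=R_1g$, whence the last assertion.

\subsection{Some reductions}\label{sec:red}

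Replacing $C$ by $\max(C,1)$, we may assume that \eqref{nd} holds for all $\eps>0$. Put $N=\|f\|_{L^2_{\omega,x}}+\|g\|_{L^2_{\omega,x}}$. Since $|\divv a|\leq dM$, equation \eqref{eq} gives
\begin{equation}\label{div}
\divv(af)=h,\qquad h:=f-g+f\divv a,\qquad\|h\|_{L^2_{\omega,x}}\lesssim N.
\end{equation}
From now on we fix $r\in(0,1]$ and $y$ with $|y|\leq r$, and we set $\ell=\sqrt r$. We have to prove that $\|\tau_y\varrho-\varrho\|_{L^2_x}\lesssim\ell^{\alpha/2}N$.

\subsection{Vector fields with constant coefficients}\label{sec:const}

The next lemma is the Fourier argument of \cite{GLPS}, with a divergence added to the right-hand side. Sources of this form go back to \cite{PS}; see \cite[Section~4]{GM} for a similar finite-difference estimate.

\begin{lemma}\label{lem:const}
Let $b$ be a random vector of $\R^d$ such that $\PP(|b\cdot\sigma|<\eps)\leq C\eps^\alpha$ for all $\eps>0$ and $|\sigma|=1$. Let $F,V\in L^2_{\omega,x}$ and $U\in(L^2_{\omega,x})^d$ satisfy $b\cdot\nabla_xF=\divv U+V$ in $\mathcal D'(\R^d)$, almost surely. Then, for $|y|\leq\ell^2$,
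\[
\big\|(\tau_y-1)\E[F]\big\|_{L^2_x}^2\leq18\,C\ell^\alpha\Big(\|F\|_{L^2_{\omega,x}}^2+\ell^{-2}\|U\|_{L^2_{\omega,x}}^2+\ell^2\|V\|_{L^2_{\omega,x}}^2\Big).
\]
\end{lemma}

\begin{proof}
For $\xi\neq0$, put $\sigma=\xi/|\xi|$ and
\[
m=|e^{-iy\cdot\xi}-1|\leq\min(2,\ell^2|\xi|),\qquad W=\max\big(1,|b\cdot\sigma|/\ell\big).
\]
In Fourier variables the equation reads $i(b\cdot\xi)\widehat F=i\xi\cdot\widehat U+\widehat V$, so $|b\cdot\sigma|\,|\widehat F|\leq|\widehat U|+|\widehat V|/|\xi|$. Using the two bounds on $m$, we obtain
\[
mW|\widehat F|\leq2|\widehat F|+2\ell^{-1}|\widehat U|+\ell|\widehat V|.
\]
The hypothesis on $b$ gives
\[
\E[W^{-2}]=\int_0^1\PP\big(|b\cdot\sigma|<\ell t^{-1/2}\big)\,\di t\leq C\ell^\alpha\int_0^1t^{-\alpha/2}\,\di t\leq2C\ell^\alpha.
\]
By the Cauchy--Schwarz inequality, for almost every $\xi$,
\[
m^2\big|\E[\widehat F]\big|^2\leq\E[W^{-2}]\;\E\big[m^2W^2|\widehat F|^2\big]\leq18\,C\ell^\alpha\,\E\big[|\widehat F|^2+\ell^{-2}|\widehat U|^2+\ell^2|\widehat V|^2\big].
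\]
Integrate in $\xi$ and apply the Plancherel identity.
\end{proof}

\subsection{Freezing the vector field}\label{sec:loc}

\paragraph{Cut-off.}
Fix a real function $\chi\in C_c^\infty(\R^d)$, supported in the unit ball, with $\|\chi\|_{L^2}=1$. For $z\in\R^d$, let $\chi_z(x)=\ell^{-d/2}\chi((x-z)/\ell)$. For every $x$, a change of variable in $z$ gives
\begin{equation}\label{window}
\int\chi_z(x)^2\,\di z=1,\qquad\int|\nabla\chi_z(x)|^2\,\di z\lesssim\ell^{-2},\qquad\int|\chi_z(x)-\chi_z(x-y)|^2\,\di z\lesssim\ell^2.
\end{equation}
For the last bound, the integral equals $\|\chi-\tau_{y/\ell}\chi\|_{L^2}^2$, and $|y|/\ell\leq\ell$.

\paragraph{The frozen equation.}
By \eqref{div} and the Leibniz rule, $F_z:=\chi_zf$ satisfies
\[
a(z)\cdot\nabla_xF_z=\divv U_z+V_z,\qquad U_z:=(a(z)-a)\chi_zf,\qquad V_z:=\chi_zh+f\,a\cdot\nabla\chi_z.
\]
On the support of $\chi_z$ we have $|a(z)-a(x)|\leq M\ell$. Hence \eqref{window} and Fubini's theorem give
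\[
\int\|F_z\|_{L^2_{\omega,x}}^2\di z\leq N^2,\qquad\int\|U_z\|_{L^2_{\omega,x}}^2\di z\leq M^2\ell^2N^2,\qquad\int\|V_z\|_{L^2_{\omega,x}}^2\di z\lesssim\ell^{-2}N^2.
\]
For each $z$, Lemma~\ref{lem:const} applies with $b=a(z)$, and $\E[F_z]=\chi_z\varrho$. Integrating its conclusion in $z$, we get
\begin{equation}\label{local}
\int\big\|(\tau_y-1)(\chi_z\varrho)\big\|_{L^2_x}^2\,\di z\lesssim\ell^\alpha N^2.
\end{equation}

\paragraph{Conclusion.}
Take the norm in $L^2(\di z\,\di x)$ of the identity
\[
\chi_z(\tau_y\varrho-\varrho)=(\tau_y-1)(\chi_z\varrho)+(\chi_z-\tau_y\chi_z)\,\tau_y\varrho.
\]
By \eqref{window}, the left-hand side has norm $\|\tau_y\varrho-\varrho\|_{L^2_x}$, and the last term has norm $\lesssim\ell\|\varrho\|_{L^2_x}\leq\ell N$. Together with \eqref{local}, this yields
\[
\|\tau_y\varrho-\varrho\|_{L^2_x}\lesssim(\ell^{\alpha/2}+\ell)N\leq2r^{\alpha/4}N,
\]
and Theorem~\ref{th:main} is proved.\qed

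\appendix

\section{The resolvent}\label{app:res}

The following classical fact, also treated in \cite[Appendix~A]{AGV}, is used only for Corollary~\ref{cor:Lp}.

\begin{proposition}\label{prop:res}
Let $a$ be a deterministic $C^2$ field satisfying \eqref{lip} and $|\divv a|\leq\lambda$, and let $\Phi_t$ be its flow. Let $1\leq q\leq\infty$, $\Lambda>\lambda/q$ and $w\in L^q_x$. Then
\[
R_\Lambda w:=\int_0^\infty e^{-\Lambda t}\,w\circ\Phi_t\,\di t
\]
is the unique solution $u\in L^q_x$ of $\Lambda u-a\cdot\nabla u=w$, and $\|R_\Lambda w\|_{L^q_x}\leq(\Lambda-\lambda/q)^{-1}\|w\|_{L^q_x}$.
\end{proposition}

\begin{proof}
Liouville's formula gives $\|w\circ\Phi_t\|_{L^q_x}\leq e^{\lambda|t|/q}\|w\|_{L^q_x}$, and the bound follows. For $\varphi\in C_c^\infty(\R^d)$, the function $\varphi_t=(\varphi\circ\Phi_{-t})\det\di\Phi_{-t}$ is $C^1$ in $(t,x)$, has compact support in $x$, and solves $\partial_t\varphi_t+\divv(a\varphi_t)=0$. For every $u\in L^q_x$ we have $\int(u\circ\Phi_t)\varphi=\int u\varphi_t$, and therefore
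\begin{equation}\label{deriv}
\frac{\di}{\di t}\Big(e^{-\Lambda t}\int(u\circ\Phi_t)\,\varphi\Big)=-e^{-\Lambda t}\int u\,\big(\Lambda\varphi_t+\divv(a\varphi_t)\big).
\end{equation}
If $u$ is a solution, the right-hand side equals $-e^{-\Lambda t}\int(w\circ\Phi_t)\varphi$, since the weak formulation extends by density to $C^1_c$ test functions. Integrating over $t\in(0,\infty)$ gives $u=R_\Lambda w$. Conversely, if $u=R_\Lambda w$, then $e^{-\Lambda t}u\circ\Phi_t=\int_t^\infty e^{-\Lambda s}w\circ\Phi_s\,\di s$. So the left-hand side of \eqref{deriv} equals $-\int w\varphi$ at $t=0$, which is the weak form of the equation.
\end{proof}

\section{Optimality of the exponent}\label{app:sharp}

The exponent in the next statement is $\alpha/4$ for $k=1$ and $\alpha/3$ for $k=2$.

\begin{proposition}
Let $d\geq2$, $\alpha\in(0,1]$ and let $k\geq1$ be an integer. There are constants $M,C,c>0$ with the following property. For every $r\in(0,1]$, there exist a smooth divergence-free random field $a$ satisfying $\|a\|_{C^k_b}\leq M$ and \eqref{nd}, and functions $f,g\in L^2_{\omega,x}$ satisfying \eqref{eq}, with $f\neq0$ and
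\[
\sup_{|y|\leq r}\|\tau_y\varrho-\varrho\|_{L^2_x}\geq c\,\big(\|f\|_{L^2_{\omega,x}}+\|g\|_{L^2_{\omega,x}}\big)\,r^{\frac{k\alpha}{2(k+1)}}.
\]
\end{proposition}

\begin{proof}
Define $s\in(0,1)$ by $r=\pi s^{k+1}$. Take, independently, an event $A$ of probability $s^{k\alpha}$, a point $\zeta$ uniform in the unit disc of $\R^2$, and variables $\eta_3,\dots,\eta_d$ uniform in $[-1,1]$. Set
\[
a(x)=\big(1,\psi'(x_1),\eta_3,\dots,\eta_d\big),\qquad
\psi(t)=\begin{cases}s^{k+1}\big(\zeta_1\cos(t/s)+\zeta_2\sin(t/s)\big)&\text{on }A,\\ \zeta_1t&\text{off }A.\end{cases}
\]
This field is divergence-free, and its components and their derivatives up to order $k$ are bounded by $1$.

\medskip
\noindent\textbf{Step 1: Non-degeneracy.}
By rotation invariance, $\psi'(t)$ is distributed as $s^k\zeta_1$ conditionally on $A$. The density of $\zeta_1$ is at most $1$, so for every interval $I$,
\[
\PP(\psi'(t)\in I)\leq s^{k\alpha}\min(1,|I|/s^k)+\min(1,|I|)\leq2|I|^\alpha.
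\]
The same bound holds for each $\eta_j$. Let $|\sigma|=1$. If $|\sigma_j|\leq1/(4d)$ for all $j\geq2$, then $|\sigma_1|\geq3/4$ and $|a(x)\cdot\sigma|\geq1/2$. Otherwise, choose $j\geq2$ with $|\sigma_j|>1/(4d)$ and condition on the other components of $a(x)$. The event $|a(x)\cdot\sigma|<\eps$ then confines $a_j(x)$ to an interval of length at most $8d\eps$. In both cases \eqref{nd} holds with $C=16d$.

\medskip
\noindent\textbf{Step 2: The solution.}
Fix a nonzero function $\varphi\in C_c^\infty(\R^d)$ with $\varphi\geq0$. The phase $x_2-\psi(x_1)$ is annihilated by $a\cdot\nabla$, so the functions
\[
f=\mathbf 1_A\,\varphi\,e^{i(x_2-\psi(x_1))/s^{k+1}},\qquad g=\mathbf 1_A\,(\varphi-a\cdot\nabla\varphi)\,e^{i(x_2-\psi(x_1))/s^{k+1}}
\]
satisfy \eqref{eq}. Their norms are at most a fixed multiple of $\PP(A)^{1/2}$. By rotation invariance again,
\[
\varrho=\beta\,\PP(A)\,\varphi\,e^{ix_2/s^{k+1}},\qquad\beta=\E[\cos\zeta_1]\geq\cos1.
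\]
The translation by $y=re_2$ changes the sign of the exponential. Therefore
\[
\|\tau_y\varrho-\varrho\|_{L^2_x}=\beta\,\PP(A)\,\|\tau_y\varphi+\varphi\|_{L^2_x}\geq\beta\,\PP(A)\,\|\varphi\|_{L^2_x}.
\]
Since $\PP(A)^{1/2}=(r/\pi)^{k\alpha/(2(k+1))}$, the claim follows. One of the real and imaginary parts of $(f,g)$ gives a real-valued example.
\end{proof}

\end{document}
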